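\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Partly Regular Graphs of Bounded Degree\\ Are Reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph of bounded degree is reconstructible if a fixed positive
fraction of its vertices have degree other than $2$ and see no two consecutive
degrees within a large constant distance. We also prove that an $n$-vertex graph
with maximum degree $\Delta\ge3$ is reconstructible if all but $n/\Delta^{100}$
of its vertices have the same degree $d$, where $d\ne2$. This settles the
Reconstruction Conjecture for bidegreed graphs in which either degree is that
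rare.
\end{abstract}

\section{Introduction}

A {\it card} of a graph $G$ is a subgraph $G-v$, taken up to isomorphism, and
the {\it deck} of $G$ is the multiset of its cards. A graph is
{\it reconstructible} if every graph with the same deck is isomorphic to it.
Kelly~\cite{Kel} and Ulam~\cite{Ulam} conjectured that all graphs with at least
three vertices are reconstructible. The graphs we reconstruct are simple and
have $n$ vertices, where $n\ge3$.

Regular graphs are the standard first example, since the degrees in a card
reveal the neighbors of the missing vertex. Bondy and Hemminger~\cite{BH} noted
that the same reasoning applies whenever $G$ has a vertex $v$ such that no
vertex of $G$ has degree exactly one less than that of a neighbor of $v$. In
particular, it applies when no two degrees are consecutive.
\v{S}ir\'a\v{n}~\cite{Sir}, Stacho~\cite{Sta}, and Steane~\cite{Ste} found
further conditions on the degree list that guarantee reconstructibility.

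Such conditions are fragile. Suppose that $G$ is sparse and that most of its
vertices have degree $d$. If the others have degree $d+1$, then the argument
tolerates about $n/(d+1)$ of them. If the others have degree $d-1$, then it
tolerates one (see~\cite{Ste}). With two such vertices far apart, the degrees do
not tell how to complete any card.

A graph with only two vertex degrees is {\it bidegreed}. Myrvold, Ellingham, and
Hoffman~\cite{MEH} proved in 1987 that bidegreed graphs with at least four edges
are determined by their edge-deleted subgraphs. The problem for vertex deletion,
which Kocay~\cite{Koc} approached through partial automorphisms, has remained
open. To our knowledge, it has been open even when two vertices have degree $2$
and the rest have degree $3$. McKay~\cite{McK} verified the conjecture by
computer for graphs with maximum degree at most $3$ and at most $22$ vertices.

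Kostochka, Nahvi, West, and Zirlin~\cite{KNWZ} faced a similar ambiguity in
proving that $3$-regular graphs are determined by the subgraphs obtained by
deleting two vertices. Their idea was that a counterexample can be rewired at
any chosen place, that subgraph counts restrict the rewiring, and that the result
is again a counterexample. We apply this idea to the ordinary deck, and we rewire
a positive fraction of the graph. We then compare the number of ways to do so
with the number of embeddings of a spanning tree. Comparisons of this kind are
familiar in edge reconstruction, starting with Lov\'asz~\cite{Lov} and
M\"uller~\cite{Mul}; see Bondy~\cite{Bon} for the use of spanning trees there.

Call a vertex $v$ {\it $R$-smooth} if no two vertices within distance $R$ of $v$
have degrees differing by exactly $1$. Our main result is that consecutive
degrees need only be avoided locally, and only in a small part of the graph.

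\begin{theorem}\label{local}
For every integer $\Delta\ge3$ and every $\alpha$ with $0<\alpha\le1$, there is
an integer $R$ with the following property. If an $n$-vertex graph with maximum
degree at most $\Delta$ has at least $\alpha n$ vertices that are $R$-smooth and
have degree other than $2$, then it is reconstructible.
\end{theorem}

When the exceptional vertices are few, we obtain an explicit bound that allows
$\Delta$ to grow as a power of $n$.

\begin{theorem}\label{global}
Let $\Delta\ge3$, and let $S$ be a set of integers, no two consecutive, with
$2\notin S$. If an $n$-vertex graph with maximum degree at most $\Delta$ has at
most $n/\Delta^{100}$ vertices whose degrees are not in $S$, then it is
reconstructible.
\end{theorem}

It follows that a bidegreed graph is reconstructible when either degree occurs
at most $n/\Delta^{100}$ times. (If the common degree is $2$, then the graph is
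a path, is disconnected, or meets the condition of Bondy and Hemminger.) Thus
for fixed $d$ and $s$, all but finitely many graphs with at most $s$ vertices of
degree $d-1$ and all others of degree $d$ are reconstructible.

We do not settle the conjecture for all bidegreed graphs. Our method gives
nothing when both degrees occur near almost every vertex. We have not tried to
optimize the constants.

\section{Preliminaries}

For the rest of the paper, $G$ and $H$ are nonisomorphic $n$-vertex graphs with
the same deck, and $G$ has maximum degree at most $\Delta$, where $\Delta\ge3$.
We use three standard facts (see~\cite{BH,Kel}). Both graphs are connected. They
have the same degree list. Finally, every graph with fewer than $n$ vertices
occurs equally often as an induced subgraph in $G$ and in $H$; this is Kelly's
Lemma.

A {\it version} is a graph isomorphic to $G$ or to $H$. As in~\cite{KNWZ}, the
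symmetry between $G$ and $H$ is what permits repeated rewiring.

\begin{observation}
All versions are connected and have the same deck and degree list, and for each
version there is another that is not isomorphic to it.
\end{observation}

An {\it embedding} of a graph $B$ in a graph $Z$ is an isomorphism $\phi$ from
$B$ to an induced subgraph of $Z$. It is {\it tight} on a set $X\subseteq V(B)$
if $d_Z(\phi(x))=d_B(x)$ for all $x\in X$.

\begin{lemma}\label{tight}
If $|V(B)|+\Delta|X|<n$, then the number of embeddings of $B$ that are tight on
$X$ is the same in all versions.
\end{lemma}
\begin{proof}
An embedding $\phi$ in a version $Z$ satisfies
$d_B(x)\le d_Z(\phi(x))\le\Delta$ for all $x$. Hence
\[
\prod_{x\in X}\ \prod_{j=d_B(x)+1}^{\Delta}\frac{j-d_Z(\phi(x))}{j-d_B(x)}
\]
equals $1$ when $\phi$ is tight on $X$ and $0$ otherwise. This is a polynomial
of degree at most $\Delta|X|$ in the numbers $d_Z(\phi(x))$. It therefore
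suffices to show that $\sum_\phi\prod_{i=1}^q d_Z(\phi(x_i))$ does not depend on
$Z$ when $q\le\Delta|X|$ and $x_1,\dots,x_q\in X$, with repetition allowed.

The sum counts the tuples $(\phi,y_1,\dots,y_q)$ in which each $y_i$ is a
neighbor of $\phi(x_i)$. Each tuple uses fewer than $n$ vertices of $Z$. The
number of tuples using exactly a given set of vertices depends only on the
subgraph induced by that set, so Kelly's Lemma applies.
\end{proof}

\begin{corollary}\label{cover}
Let $D$ be a set of integers, and let $Q$ be a positive integer with
$n>\Delta^{Q+3}$. The number of vertices within distance $Q$ of some vertex with
degree in $D$ is the same in all versions.
\end{corollary}
\begin{proof}
Whether $v$ is counted depends only on the subgraph $B$ induced by the vertices
within distance $Q+1$ of $v$, rooted at $v$. Let $X$ consist of the vertices of
$B$ within distance $Q$ of $v$. Since $|V(B)|<\frac32\Delta^{Q+1}$, we have
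$|V(B)|+\Delta|X|<n$. An embedding $\phi$ of $B$ is tight on $X$ exactly when
its image is the whole ball of radius $Q+1$ about $\phi(v)$. Apply
Lemma~\ref{tight} and divide by the number of automorphisms of $B$ fixing $v$.
We find that each rooted ball occurs equally often in all versions.
\end{proof}

For a set $U$ of vertices, let $N(U)$ be the union of their neighborhoods, and
let $N[U]=U\cup N(U)$. Call $U$ {\it scattered} if the closed neighborhoods of
its vertices are pairwise disjoint. At most $\Delta^2+1$ vertices lie within
distance $2$ of a given vertex, so every set $A$ has a scattered subset of size
at least $|A|/(\Delta^2+1)$.

\begin{defn}
Let $U$ be scattered in a version $Z$. A {\it switch at $U$} produces a version
from $Z-U$ by adding $|U|$ pairwise nonadjacent vertices whose neighborhoods form
a partition of $N(U)$ other than $\{N(u):u\in U\}$. An added vertex with
neighborhood $N(u)$ for some $u\in U$ is identified with $u$. The other added
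vertices are {\it new}, and the other vertices of $U$ are {\it replaced}.
\end{defn}

Note that the result of a switch is required to be a version. A switch replaces
at least one vertex, and it destroys only the edges at replaced vertices. The
vertices that are not replaced keep their degrees. Hence the new vertices have
the same degrees, as a multiset, as the replaced ones.

\begin{lemma}\label{rewire}
Let $U$ be scattered in a version $Z$, and let $X\subseteq V(Z)-N[U]$ satisfy
$\Delta|X|<|U|$. There is a version $Z'$, consisting of the induced subgraph
$Z-U$ and a set $U'$ of further vertices, with the following properties. Here a
vertex of $N(U)$ is {\rm abandoned} if it has no neighbor in $U'$.
\begin{enumerate}
\item[\rm(a)] No vertex of $X$ has a neighbor in $U'$.
\item[\rm(b)] The number of vertices of $Z-N[U]$ having a neighbor in $U'$ is at
most the number of abandoned vertices.
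\item[\rm(c)] If no vertex is abandoned, then $Z'$ arises by a switch at $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion of $Z-U$ in $Z$ is tight on $X$. By Lemma~\ref{tight}, a version
$Z'$ not isomorphic to $Z$ also admits an embedding of $Z-U$ that is tight on
$X$. Identifying $Z-U$ with its image gives (a).

Since $Z$ and $Z'$ have equally many edges, exactly $|N(U)|$ edges of $Z'$ meet
$U'$. Each vertex of $N(U)$ that is not abandoned uses at least one of them,
which proves (b). If none is abandoned, then each uses exactly one and no others
remain. Now $U'$ is independent, and its neighborhoods, which are nonempty since
$Z'$ is connected, partition $N(U)$. The partition differs from that in $Z$
because $Z'\not\cong Z$.
\end{proof}

\section{Sequences of Switches}

We first show that switches cannot be available at all well-spread sets of a
small size. If they were, then we could repeatedly select vertices at will and
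force short paths between their neighbors. The final graph would retain more
information about our selections than a graph isomorphic to $G$ or $H$ can hold.
We then show that the hypothesis of either theorem supplies such switches.

Let $T$ be a spanning tree of $G$, and let $W$ be a set of $L$ leaves of $T$,
with $L\ge1$. A version is {\it derived} if it arises from $G$ by a sequence of
switches at subsets of $W$. Its vertices are {\it original} if they belong to
$G$. New vertices are not in $W$, so they are never replaced. The original
vertices of a derived version induce the same subgraph as they do in $G$.

\begin{defn}\label{flex}
For a positive integer $\ell$, the set $W$ is {\it $\ell$-flexible} if there is a
graph $J$ on $W$, with maximum degree at most $L/(200\ell)$, such that every
derived version $Z$ has a switch at every $\ell$-subset of $W\cap V(Z)$ that is
scattered in $Z$ and independent in $J$.
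\end{defn}

\begin{lemma}\label{forest}
Let $\mathcal A$ and $\mathcal B$ be partitions of a set into $p$ blocks each,
having no common block. Join two blocks of $\mathcal A$ when some block of
$\mathcal B$ meets both. The resulting graph contains a forest with at least
$p/3$ edges.
\end{lemma}
\begin{proof}
Let the graph have $a$ isolated vertices and $b$ other components, so
$p\ge a+2b$. Each block of $\mathcal B$ lies in the union of the blocks of one
component. An isolated block of $\mathcal A$ contains at least two blocks of
$\mathcal B$, so $p\ge2a+b$. Thus $a+b\le2p/3$, and a maximal spanning forest has
at least $p/3$ edges.
\end{proof}

\begin{lemma}\label{count}
If $W$ is $\ell$-flexible, then $\ell>L\Delta^{-17-19n/L}$.
\end{lemma}
\begin{proof}
Suppose that $\ell\le L\Delta^{-17-19n/L}$. In particular,
$\ell\le L\Delta^{-36}$ and $n\ge3^{36}$. Let $r=\lceil L/(14\ell)\rceil$, and
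take $J$ as in Definition~\ref{flex}. Starting from $G$, with all vertices of $W$
{\it available}, we perform $r$ rounds as follows.

Choose a list of $4\ell$ distinct available vertices that is scattered in the
current version and independent in $J$. As long as at least $\ell$ listed
vertices remain, switch at the first $\ell$ of them. A listed vertex keeps its
neighborhood until it is replaced, so the remaining ones stay scattered and these
switches exist. In the end $p$ listed vertices have been replaced, where
$p>3\ell$. Their old neighborhoods and the neighborhoods of the $p$ new vertices
are two partitions of the same set, with no common block.

By Lemma~\ref{forest}, there is a forest with exactly $\ell$ edges on the list
such that for each edge $uu'$, some old neighbors $y$ of $u$ and $y'$ of $u'$ now
have a common new neighbor. Choose one such pair of {\it witnesses} for each
edge. For each new vertex, choose one of its neighbors as its {\it anchor}. The
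witnesses and anchors were present when the round began and are not on the list.
Declare the listed vertices, the witnesses, and the anchors unavailable. This
ends the round and affects at most $10\ell$ vertices. Witnesses, anchors, and new
vertices survive all later rounds, as do the edges joining them.

All choices other than the lists, including an ordering of the new vertices, are
made by a fixed rule depending only on what has happened so far. Thus a
{\it run} of the process is specified by its $r$ lists. When we choose an entry
of a list, the earlier rounds exclude at most $10\ell(r-1)$ vertices of $W$,
which is less than $5L/7$. The earlier entries of the same list exclude at most
$4\ell(\Delta^2+1)+L/50$ more, which is less than $L/28$. At least $L/4$ choices
remain, so there are at least $(L/4)^{4\ell r}$ runs.

We next assign a code to each run. Order the neighbors of every vertex in $G$ and
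in $H$, and root $T$ at a non-leaf $z$. Choose an isomorphism $\psi$ from the
final version of the run to $G$ or $H$. The {\it code} records the following.
\begin{enumerate}
\item[(i)] Which of $G$ and $H$ is the target of $\psi$, and the vertex
$\psi(z)$.
\item[(ii)] For each vertex $v$ of $G-z$, either that $v$ was replaced, or the
position of $\psi(v)$ among the neighbors of $\psi(v')$, where $v'$ is the parent
of $v$ in $T$. (Parents are not in $W$, so they survive.)
\item[(iii)] For each round, and each vertex created in it, the position of its
image among the neighbors of the image of its anchor. We pad this record to
$4\ell$ entries per round.
\end{enumerate}
There are at most $2n(\Delta+1)^n\Delta^{4\ell r}$ codes.

Fix a code, and fix the first $i-1$ lists of a run with that code. We bound the
number of possible $i$th lists. The earlier lists determine the current version
$Z$ and the anchors of its new vertices. The code then determines which vertices
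of $Z$ survive to the end, and it determines $\psi$ on them: first on the
original vertices by (i) and (ii), and then on the new vertices in order of
creation by (iii). Say that $u,u'\in W\cap V(Z)$ are {\it linked} if they have
surviving neighbors $y$ and $y'$ in $Z$ such that $\psi(y)$ and $\psi(y')$ have a
common neighbor. Since $\psi$ is injective, each vertex is linked to at most
$\Delta^4$ vertices.

The witnesses show that each edge of the forest in round $i$ joins linked
vertices. Root each component of that forest, so that exactly $\ell$ positions in
the list are not roots. There are at most $2^{4\ell}$ choices for these positions
and at most $(4\ell)^\ell$ choices for the positions of their parents. There are
then at most $L^{3\ell}$ ways to fill the roots, and at most $\Delta^{4\ell}$
ways to fill the other positions, working away from the roots. Hence there are at
most $(64\ell\Delta^4L^3)^\ell$ possible $i$th lists.

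Counting the runs by their codes now gives
\[
(L/4)^{4\ell r}\le 2n(\Delta+1)^n\,(64\ell\Delta^8L^3)^{\ell r}.
\]
Since $\Delta^{4/3}>1.08(\Delta+1)$ and $n\ge3^{36}$, we have
$2n(\Delta+1)^n\le\Delta^{4n/3}$. Since also $4^4\cdot64<\Delta^9$, we obtain
\[
\left(\frac{L}{\ell\Delta^{17}}\right)^{\ell r}\le\Delta^{4n/3}.
\]
By assumption the base on the left is at least $\Delta^{19n/L}$, and
$\ell r\ge L/14$. This is impossible, because $19/14>4/3$.
\end{proof}

It remains to find flexible sets. Given a set $S$ of integers, call a vertex
{\it critical} if its degree is one less than a member of $S$. If the vertices of
$N(U)$ in Lemma~\ref{rewire} have degrees in $S$, then the abandoned vertices are
critical in $Z'$. When the critical vertices are few, we can put all of them into
$X$.

\begin{proof}[Proof of Theorem~\ref{global}]
Suppose that $G$ satisfies the hypothesis. Let $e$ be the number of vertices with
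degree not in $S$, and let $s$ be the number of critical vertices. No two members
of $S$ are consecutive, so $s\le e\le n/\Delta^{100}$.

Bankevich and Karpov~\cite{BK} proved that a nontrivial connected graph with $h$
vertices of degree other than $2$ has a spanning tree with at least $(h-2)/4+2$
leaves. Let $T$ be such a tree in $G$, where $h\ge n-e$. Let $W$ consist of the
leaves $u$ of $T$ such that $u$ and all its neighbors in $G$ have degrees in $S$.
Now
\[
L\ge (n-e)/4-(\Delta+1)e\ge0.24n.
\]
If $s=0$, then any vertex of $W$ meets the condition of Bondy and Hemminger, so
we may assume $s\ge1$. Let $\ell=\Delta s+1$.

We claim that $W$ is $\ell$-flexible, with $J$ edgeless. Let $U$ be a scattered
$\ell$-subset of $W$ in a derived version $Z$. Each vertex of $N[U]$ in $Z$ is
either an original vertex of $N_G[W]$ or a new vertex, so its degree is in $S$.
We may therefore apply Lemma~\ref{rewire} with $X$ being the set of critical
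vertices of $Z$. By (a), these $s$ vertices are critical in $Z'$. Since $Z'$ has
only $s$ critical vertices, no vertex is abandoned, and (c) gives the switch.

As $19n/L<80$, Lemma~\ref{count} yields $\ell>0.24n\Delta^{-97}$. However,
$\ell\le\frac43\Delta s\le\frac4{27}n\Delta^{-97}$, a contradiction.
\end{proof}

Under the hypothesis of Theorem~\ref{local}, most vertices may be critical, and
$X$ cannot contain them all. We will instead choose $X$ to account for most of
the region near critical vertices. An abandoned vertex far from that region would
then enlarge it, contrary to Corollary~\ref{cover}. Given $\Delta$ and $\alpha$,
let
\[
t=\left\lceil\frac{4(\Delta^2+1)}{\alpha}\right\rceil,\qquad
\gamma=\frac{\alpha}{2^{\Delta+2}(\Delta^2+1)^2},\qquad
\eta=\gamma\Delta^{-19-19/\gamma}.
\]
Choose an integer $M$ with $\sum_{j=1}^M1/j>1/\eta$, and let $Q=\Delta^2M$ and
$R=t+\Delta^{Q+3}$. From now on, $G$ has at least $\alpha n$ vertices that are
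$R$-smooth and have degree other than $2$.

\begin{lemma}\label{leaves}
There are a spanning tree $T$ of $G$, a set $W$ of at least $\gamma n$ leaves of
$T$ that is scattered in $G$, and a set $S$ of integers, such that each $u\in W$
is $(R-t)$-smooth and $S$ is the set of degrees of its neighbors in $G$.
\end{lemma}
\begin{proof}
Let $\beta=\alpha/(\Delta^2+1)$. Choose a scattered set $A$ of at least $\beta n$
vertices that are $R$-smooth and have degree other than $2$. The edges meeting
$A$ form disjoint stars; extend them to a spanning tree $T$.

We claim that at least $\beta n/4$ leaves of $T$ lie within distance $t$ of $A$.
This is clear if at least half of the vertices of $A$ have degree $1$. Otherwise,
root $T$ and give each vertex having children a favorite child. At least
$\beta n/2$ vertices of $A$ have two or more children. For each, start at a child
that is not its favorite and follow favorite children to a leaf. These paths are
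disjoint, so at most $n/t$ of them have more than $t$ vertices. Since
$n/t\le\beta n/4$, the claim follows.

The leaves just found are $(R-t)$-smooth. Pass to a scattered subset, losing a
factor of at most $\Delta^2+1$. There are at most $2^\Delta$ possible sets of
neighbor degrees, and the most frequent one gives $S$ and $W$.
\end{proof}

Fix such $T$, $W$, and $S$, with $L=|W|$. By smoothness, every critical vertex of
$G$ is at distance more than $\Delta^{Q+3}$ from $W$. As before, the condition of
Bondy and Hemminger lets us assume that $G$ has a critical vertex. Since $G$ is
connected, $n>\Delta^{Q+3}$. Since $M>1/\eta$, also $n>M^2>M/\eta$.

For each critical vertex $x$ of $G$, let $K_x$ be the set of vertices within
distance $Q$ of $x$ in $G$. Let $K$ be the union of these sets.

\begin{lemma}\label{scale}
There are an integer $\rho$ with $1\le\rho\le M$ and a set $X$ of at most
$\eta n/\rho$ critical vertices such that
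$|K_x-\bigcup_{y\in X}K_y|\le\rho$ for every critical vertex $x$.
\end{lemma}
\begin{proof}
List the critical vertices as $x_1,x_2,\dots$, always choosing $x_i$ to maximize
the number $a_i$ of vertices in $K_{x_i}-\bigcup_{j<i}K_{x_j}$. We have
$a_1\ge a_2\ge\cdots$ and $\sum a_i\le n$. For each positive integer $\rho$, the
set $X_\rho=\{x_i:a_i>\rho\}$ satisfies the last requirement. Moreover,
$\sum_{\rho=1}^M|X_\rho|\le\sum a_i\le n$. By the choice of $M$, we cannot have
$|X_\rho|>\eta n/\rho$ for all $\rho\le M$.
\end{proof}

Fix such $\rho$ and $X$, and let $\ell=\Delta|X|+1$. Since $\eta n/\rho\ge1$, we
have
\begin{equation}\label{ell}
\ell\le2\Delta\eta n/\rho.
\end{equation}

\begin{lemma}\label{isflex}
The set $W$ is $\ell$-flexible.
\end{lemma}
\begin{proof}
Since $W$ is scattered, the tree $T-W$ has at least $n/2$ vertices, which is more
than $\Delta\rho$. Partition it into as many subtrees as possible, each with more
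than $\Delta\rho$ vertices; call them {\it parts}. Each edge of a part cuts off
at most $\Delta\rho$ vertices of that part on some side. Orient the edge away
from such a side. Considering a sink shows that the part has at most
$\Delta^2\rho+1$ vertices. In particular, its diameter is at most $Q$.

Join two vertices of $W$ in $J$ when some part contains a neighbor of each in
$G$. No vertex has two neighbors in $W$, so $J$ has maximum degree at most
$\Delta(\Delta^2\rho+1)$, which is at most $2\Delta^3\rho$. This is small enough,
since \eqref{ell} gives
$200\ell\cdot2\Delta^3\rho\le800\Delta^4\eta n\le\gamma n\le L$.

Call a vertex of a version {\it covered} if it is within distance $Q$ of a
critical vertex of that version. Let $Z$ be a derived version. Because $W$ is
scattered in $G$, induction on the number of switches shows that $Z$ arises from
$G-W$ by adding pairwise nonadjacent vertices whose neighborhoods partition
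$N_G(W)$. These vertices have the same multiset of degrees as $W$, and those
belonging to $W$ have their original neighborhoods. Hence $Z$ and $G$ have the
same critical vertices. In both graphs, every path of length at most $Q$ from a
critical vertex lies in $G-N_G[W]$. Therefore $K$ is the set of covered vertices
of $Z$.

Let $U$ be an $\ell$-subset of $W\cap V(Z)$ that is independent in $J$. Apply
Lemma~\ref{rewire} to $U$ and $X$ to obtain $Z'$, which contains $G-W$. Let $a$
be the number of abandoned vertices. By (c), it suffices to prove $a=0$, so
suppose $a>0$.

By (a) and (b), at most $a$ critical vertices of $Z$ change degree in $Z'$, and
none of them is in $X$. If $x$ is any other critical vertex of $Z$, then $K_x$ is
covered in $Z'$. By Lemma~\ref{scale}, all but at most $a\rho$ vertices of $K$
are covered in $Z'$.

On the other hand, at least $a/\Delta$ vertices of $U$ have an abandoned
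neighbor. Choose one such neighbor for each. The chosen vertices are critical in
$Z'$, so the parts containing them are covered in $Z'$. These parts are distinct,
since $U$ is independent in $J$. They lie within distance $Q+1$ of $W$ in $G$,
while the critical vertices of $G$ are at distance more than $2Q+1$ from $W$.
Thus they avoid $K$. Together they have more than $(a/\Delta)\Delta\rho=a\rho$
vertices. Hence $Z'$ has more covered vertices than $Z$, which contradicts
Corollary~\ref{cover}.
\end{proof}

Finally, \eqref{ell} and $L\ge\gamma n$ give
\[
\ell\le2\Delta\eta n\le\gamma n\Delta^{-17-19/\gamma}\le L\Delta^{-17-19n/L}.
\]
Thus Lemma~\ref{isflex} supplies a flexible set of the kind that
Lemma~\ref{count} excludes. The graph $H$ cannot exist, and Theorem~\ref{local}
follows.

\begin{thebibliography}{99}

\bibitem{BK} A.~V. Bankevich and D.~V. Karpov, Bounds of the number of leaves of
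spanning trees, {\it J. Math. Sci.} 184 (2012), 564--572.

\bibitem{Bon} J.~A. Bondy, A graph reconstructor's manual, in {\it Surveys in
Combinatorics, 1991}, London Math. Soc. Lecture Note Ser. 166 (Cambridge Univ.
Press, 1991), 221--252.

\bibitem{BH} J.~A. Bondy and R.~L. Hemminger, Graph reconstruction---a survey,
{\it J. Graph Theory} 1 (1977), 227--268.

\bibitem{Kel} P.~J. Kelly, A congruence theorem for trees, {\it Pacific J. Math.}
7 (1957), 961--968.

\bibitem{Koc} W.~L. Kocay, Partial automorphisms and the reconstruction
conjecture, {\it J. Austral. Math. Soc. Ser. A} 37 (1984), 317--336.

\bibitem{KNWZ} A.~V. Kostochka, M. Nahvi, D.~B. West, and D. Zirlin, $3$-regular
graphs are $2$-reconstructible, {\it European J. Combin.} 91 (2021), 103216.

\bibitem{Lov} L. Lov\'asz, A note on the line reconstruction problem,
{\it J. Combin. Theory Ser. B} 13 (1972), 309--310.

\bibitem{McK} B.~D. McKay, Reconstruction of small graphs and digraphs,
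{\it Australas. J. Combin.} 83 (2022), 448--457.

\bibitem{Mul} V. M\"uller, The edge reconstruction hypothesis is true for graphs
with more than $n\log_2n$ edges, {\it J. Combin. Theory Ser. B} 22 (1977),
281--283.

\bibitem{MEH} W.~J. Myrvold, M.~N. Ellingham, and D.~G. Hoffman, Bidegreed graphs
are edge reconstructible, {\it J. Graph Theory} 11 (1987), 281--302.

\bibitem{Sir} J. \v{S}ir\'a\v{n}, Reconstruction of graphs with special
degree-sequences, {\it Math. Slovaca} 32 (1982), 403--404.

\bibitem{Sta} L. Stacho, Reconstruction of graphs with certain degree-sequences,
{\it Acta Math. Univ. Comenianae} 61 (1992), 219--223.

\bibitem{Ste} A.~M. Steane, Graph reconstruction and generation from one card and
the degree sequence, arXiv:1810.02602 (2018).

\bibitem{Ulam} S.~M. Ulam, {\it A Collection of Mathematical Problems}
(Interscience, 1960).

\end{thebibliography}
\end{document}
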